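# Sharp Poisson approximation and unbiased spectral likelihoods for spatial extremes

Claude

*Autonomous unpublished manuscript*

**Abstract**

The spectral likelihood treats the large observations of a max-stable process as points of a Poisson process. Zhong, Sisson and Béranger showed, for smooth exponent functions, when the exponent measure has no boundary mass, the property on which this approach relies. In this paper, we replace their criterion by a quantitative theorem. For every sample-continuous max-stable process, with no smoothness assumption, we find the limit and the exact order of the approximation error, in both total variation and Hellinger distance. This determines how many exceedances may be treated as Poisson points. We compute the rates for the skewed Brown-Resnick and truncated extremal-$t$ models, and find a phase transition in the smoothness of the variogram. We also construct a weighted spectral likelihood which needs no threshold and is exactly unbiased for its Poisson target.

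*Keywords:* Spatial extremes, max-stable process, $r$-Pareto process, spectral likelihood, Hellinger distance.

# 1 Introduction

Risk assessment for spatial processes often rests on max-stable models, whose full likelihood is impractical beyond a few sites. The spectral likelihood (Coles and Tawn, 1991; Engelke et al., 2015) is a cheap substitute, but it belongs to a limiting Poisson process and not to the data. Zhong, Sisson and Béranger (2025), hereafter ZSB, characterise in their Theorem 1 the smooth models whose exponent measure puts no mass on the boundary of the orthant, and build two new models with this property. Their criterion does not say how large the error of the Poisson approximation is, or how high the threshold must be. They examine these questions by simulation, as do Huser et al. (2016).

Total variation convergence has been studied for multivariate maxima and for point processes of marginal or joint exceedances (Kaufmann and Reiss, 1993; Feidt, 2013; Falk et al., 2020). Padoan and Rizzelli (2024) give Hellinger rates for univariate exceedances. The spectral likelihood differs in that it also uses the small components of an extreme observation, uncensored. We know of no earlier two-sided bounds in this setting.

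The contributions of this paper are as follows. We (a) identify the limiting error with the boundary mass, on finite and continuous domains; (b) determine the order of the error for every model and threshold; (c) evaluate it for the two models of ZSB; and (d) remove the bias exactly by reweighting.

Section 2 introduces the quantities describing a model near the boundary, and Section 3 the distances relevant to inference. Section 4 states the results and Section 5 discusses their limits. All proofs are in the Supplemental Material.

# 2 Max-stable models near the boundary

Let $\mathcal S$ be a compact metric space, for instance a set of $D$ sites. For continuous $f\ge0$ write $\|f\|=\max f$ and $m(f)=\min f$. Let $W\ge0$ be sample-continuous, with $\mathbb EW(s)=1$ and $\theta=\mathbb E\|W\|<\infty$. The associated max-stable process $Z$ is the pointwise maximum of a Poisson process on $\Omega=C^+(\mathcal S)\setminus\{0\}$ with intensity
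$$\kappa(B)=\int_0^\infty\Pr(W/y\in B)\,\mathrm dy .$$
Thus $\kappa(cB)=\kappa(B)/c$. Put $\Omega^\circ=\{m>0\}$ and $\partial\Omega=\{m=0\}$. The exponent function $V(f)=\kappa\{g:g\not\le f\}$ satisfies $1/m\le V\le\theta/m$.

Let $L$ be the least number of closed sets $\mathcal S_l$ covering $\mathcal S$ with $\mathbb E\min_{\mathcal S_l}W\ge1/2$. It is finite by dominated convergence and compactness. For $D$ sites $L\le D$, and both $L$ and $\theta$ stay bounded as sites are added within a fixed compact domain.

For $D$ sites and smooth $V$, Theorem 1 of ZSB says that the intensities on the faces vanish if and only if $\Pr(W_{\bar B}=0\mid W_B=x_B)=0$ for almost every $x_B>0$ and every proper subset $B$. Integrating out $x_B$, this condition reads
$$\Pr\{m(W)=0<\|W\|\}=0. \tag{1}$$
That (1) is equivalent to $\kappa(\partial\Omega)=0$ without smoothness is immediate from the formula for $\kappa$, and we claim no novelty for it. To quantify (1), define
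$$F(t)=\kappa(\|f\|>1,\ m\le t)=\mathbb E\{\|W\|-m(W)/t\}_+,$$
$$q(u)=\int_{\|f\|>1}\min\{1,(um)^{-2}\}\,\mathrm d\kappa=2\int_1^\infty F(t/u)\,t^{-3}\,\mathrm dt .$$
Condition (1) says that $F(0+)=0$.

We also need the second-order measure, defined for $B\subset\{m>t\}$, $t>0$, by
$$\kappa_2(B)=\tfrac12\iint\{1_B(f\vee g)-1_B(f)-1_B(g)\}\,\kappa(\mathrm df)\,\kappa(\mathrm dg).$$
The integrand vanishes unless $\|f\|,\|g\|>t$, so $\kappa_2$ is a finite signed measure on each set $\{m>t\}$. Separating comparable from incomparable pairs gives
$$\kappa_2=\mu_2-V\kappa, \tag{2}$$
where $\mu_2$ is the image under $\vee$ of $\frac12\kappa\otimes\kappa$ restricted to incomparable pairs. For a smooth model with intensity $\kappa(x)$, the density of $\mu_2$ is $\sum_{\{B,\bar B\}}V_BV_{\bar B}$. Here $V_B$ is the mixed partial derivative in $x_B$, and the sum runs over partitions of the sites into two blocks.

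# 3 Inference and the Poisson approximation

Let the risk functional $r$ be continuous and homogeneous of order 1, with $\|f\|/M\le r(f)\le\|f\|$, and put $A=\{r>1\}$. This covers the supremum and, up to scale, every norm on $D$ sites. The spectral likelihood corresponds to the mean over sites, with $M=D$.

The Poisson approximation replaces $N_u=u\Pr(Z/u\in\cdot)$ by $\kappa$ on $A$. We measure its error by
$$d(u)=|N_u-\kappa|(A),\qquad h^2(u)=\int_A\big(\sqrt{\mathrm dN_u}-\sqrt{\mathrm d\kappa}\big)^2\le d(u).$$
For independent copies $Z_1,\dots,Z_n$ of $Z$, the distance $d(u)$ is the largest bias of $(u/n)\sum_i(\varphi1_A)(Z_i/u)$ over $|\varphi|\le1$. The distance $h$ governs the whole sample, by standard arguments.

**Proposition 1.** *Let $u=u_n\to\infty$. Consider the total variation distance between the point process $\{Z_i/u\}\cap A$ and the Poisson process on $A$ with intensity $(n/u)\kappa$. It tends to $0$ if and only if $nh^2(u)/u\to0$, and to $1$ if and only if $nh^2(u)/u\to\infty$.*

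In the first case we call the approximation *valid*, since every limit theorem under the Poisson model then holds for the data. The expected number of exceedances is $k\asymp n/u$, so validity means $kh^2(u)\to0$.

# 4 Theoretical results

## 4.1 The exact order of the error

For a signed measure $\sigma$ on $A$ with Lebesgue decomposition $\sigma=g\kappa+\sigma^\perp$, let
$$J(\sigma)=\int_A\min(g^2,|g|)\,\mathrm d\kappa+|\sigma^\perp|(A).$$
Write $\sigma_u$ for the restriction of $\kappa_2/u$ to $A\cap\{m>1/u\}$.

**Theorem 1.** *For every $Z$ and $r$ as above, the following hold.*

*(i) As $u\to\infty$, both $d(u)$ and $h^2(u)$ converge to*
$$2\kappa(A\cap\partial\Omega)=2\,\mathbb E\{r(W);\ m(W)=0\}.$$
*They tend to zero if and only if (1) holds.*

*(ii) For all $u\ge1$,*
$$d(u)\asymp q(u)+|\sigma_u|(A),\qquad h^2(u)\asymp q(u)+J(\sigma_u).$$
*The constants depend only on $\theta$ in the upper bounds, and only on $(\theta,L,M)$ in the lower bounds.*

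Part (i) shows that the condition of ZSB is exactly the condition for convergence in total variation. On a continuous domain it must hold for whole paths. For example, $W(s)\propto|U-s|$ with $U$ uniform on $\mathcal S=[0,1]$ satisfies (1) on every finite set of sites, but not on $\mathcal S$.

**Corollary 1.**

*(i) For $u\ge1$,*
$$\sup_{t\ge1}\frac{F(t/u)}t\ \lesssim\ d(u)\ \lesssim\ \int_1^\infty\frac{F(t/u)}{t^2}\,\mathrm dt,$$
*and the two sides differ by a factor $O(\log2u)$. Moreover $d(u)\gtrsim u^{-1}$ and $h^2(u)\gtrsim u^{-2}$.*

*(ii) If $F$ is regularly varying at $0$ with index $\beta\in[0,1)$, then $d(u)\asymp h^2(u)\asymp F(1/u)$.*

*(iii) If $\int_0^1F(t)t^{-2}\mathrm dt<\infty$, then $|N_u-\kappa-\kappa_2/u|(A)=o(1/u)$ and $u\,d(u)\to|\kappa_2|(A)\in(0,\infty)$.*

*(iv) The total variation and squared Hellinger distances between the law of $Z/u$ given $r(Z)>u$ and the $r$-Pareto law have the same orders as $d(u)$ and $h^2(u)$.*

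By (i), validity requires $k=o(n^{2/3})$ in every model.

Both bounds in (i) are attained when $F(t)\asymp t$. Theorem 3 with $\nu=1$ gives $d(u)\asymp1/u$. For the upper bound, let $W$ be a fixed multiple of $(1,2^{-j})$ or of $(2^{-j},1)$, each with probability $2^{-j-1}$, $j\ge1$. Then $\kappa$ lives on countably many rays, while $\mu_2$ has a Lebesgue density. By (2), $|\kappa_2|\ge\kappa/m$, and so $d(u)\asymp(\log u)/u$. Hence the order of $F$ does not determine the rate, and the second term in Theorem 1 is needed.

## 4.2 Rates for parametric models

From now on $\mathcal S=\{1,\dots,D\}$ with $D\ge2$, and constants may depend on the model.

### 4.2.1 The skewed Brown-Resnick process

Let $W=\exp(Y-a)$, where $Y$ has density $f_Y(y)=2\phi(y;0,\Sigma)\Phi(\eta^\top y)$, the matrix $\Sigma$ is positive definite, and $a$ normalises the means. The Brown-Resnick model is the case $\eta=0$. Put
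$$I(y)=\tfrac12y^\top\Sigma^{-1}y+\tfrac12(\eta^\top y)_-^2,\qquad Q(y)=\min_{v\in\mathbb R}I(y+v\mathbf 1),\qquad \Lambda=\sup_{z,z'}\frac{Q(z\vee z')}{Q(z)+Q(z')},$$
where the supremum runs over pairs with a nonzero denominator.

**Theorem 2.** *We have $1\le\Lambda<\infty$, $u\,d(u)\to|\kappa_2|(A)\in(0,\infty)$, and*
$$h^2(u)=u^{-\chi+o(1)},\qquad\chi=\min\Big\{2,\frac{\Lambda}{\Lambda-1}\Big\}.$$
*If $\Lambda<2$, then $h^2(u)\asymp u^{-2}$.*

With $k\asymp n^b$, the approximation is therefore valid for $b<\chi/(1+\chi)$ and fails for $b>\chi/(1+\chi)$. The exponent falls below 2 when the maximum of two plausible spectral functions can be very implausible as a single one.

**Proposition 2.** *For the Brown-Resnick model at three equally spaced collinear sites, with power variogram of smoothness $\vartheta\in(1,2)$,*
$$\Lambda=\frac1{2-2^{\vartheta-1}},\qquad\chi=\min\Big\{2,\frac1{2^{\vartheta-1}-1}\Big\}.$$
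*Adding sites cannot increase $\chi$.*

The transition occurs at $\vartheta=\log_23\approx1.585$. As $\vartheta\uparrow2$, the admissible number of exceedances drops from $n^{2/3}$ towards $n^{1/2}$, although (1) holds throughout.

### 4.2.2 The truncated extremal-$t$ process

Let $W_j=\tilde Y_j^\nu/a_j$, where $\tilde Y$ is a nondegenerate centred Gaussian vector conditioned to be positive and $\nu>0$.

**Theorem 3.** *As $u\to\infty$,*
$$d(u)\asymp u^{-\min(1,1/\nu)},\qquad h^2(u)\asymp\begin{cases}u^{-1/\nu},&\nu>1/2,\\ u^{-2}\log u,&\nu=1/2,\\ u^{-2},&\nu<1/2.\end{cases}$$

For $\nu>1/2$, validity holds if and only if $k=o(n^{1/(1+\nu)})$. At $\nu=2$, a value used in the simulations of ZSB, this is $k=o(n^{1/3})$.

## 4.3 An unbiased spectral likelihood

In the setting of Corollary 1(iii), a thresholded average typically has bias of order $1/u$ and variance of order $u/n$, hence error at least of order $n^{-1/3}$. The bias can be removed altogether. Let
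$$\pi_j=\frac{(-1)^{D-1+j}}{c_D}\binom Dj(j+1)^{D-1},\qquad c_D=(D-1)!\int_0^\infty T^{-D}e^{-T}(1-e^{-T})^D\,\mathrm dT .$$
For $n>D$, let $n_i=\#\{l\ne i:Z_l\le Z_i\}$ and define the weights
$$\omega_i=r(Z_i)\sum_{j=0}^D\pi_j\binom{n_i}j\Big/\binom{n-1}j .$$
They do not involve the model and cost $O(n^2D)$ comparisons. Dombry et al. (2018) use such dominance counts to estimate concurrence probabilities. Write $\varrho(x)=\|x\|/m(x)$.

**Theorem 4.** *Suppose $F(t)=O(t^\beta)$ as $t\downarrow0$, where $\beta\ge0$; the case $\beta=0$ is no restriction. Let $\varphi$ be measurable and scale invariant on $\Omega^\circ$, with $|\varphi|\le C\varrho^\alpha$ and $\alpha>-1$.*

*(i) If $\alpha<\beta$, then for every $n>D$,*
$$\mathbb E\{\omega_i\varphi(Z_i)\}=\int_{A\cap\Omega^\circ}\varphi\,\mathrm d\kappa .$$

*(ii) If $\alpha<(\beta-1)/2$, then $\sqrt n\{n^{-1}\sum_i\omega_i\varphi(Z_i)-\int_{A\cap\Omega^\circ}\varphi\,\mathrm d\kappa\}$ has a centred normal limit.*

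**Corollary 2.** *Let $\varphi_\psi$ be scale invariant contrasts indexed by a compact set of parameters $\psi$, and twice continuously differentiable in $\psi$. Suppose that they and these derivatives are bounded by $C\varrho^\alpha$, with $-1<\alpha<(\beta-1)/2$. Suppose also that $\int_{A\cap\Omega^\circ}\varphi_\psi\,\mathrm d\kappa$ has a unique maximiser $\psi_0$, which is interior and has a nonsingular Hessian. Then any maximiser $\hat\psi$ of $\sum_i\omega_i\varphi_\psi(Z_i)$ is strongly consistent, and $\sqrt n(\hat\psi-\psi_0)$ has a centred normal limit.*

Take $r$ to be the mean and $\varphi_\psi(x)=\log\kappa\{x/r(x);\psi\}$, which gives the spectral log-likelihood. In a model satisfying (1), each $\kappa(\cdot;\psi)$ is a probability density on $A$. By Gibbs' inequality, an identifiable true parameter is then the unique maximiser.

For the skewed Brown-Resnick model, every $\beta$ is admissible. The contrast is a quadratic function of $\log\{x/r(x)\}$ plus $\log\Phi$ of an affine function (ZSB, Proposition 1), so every $\alpha>0$ is admissible too. Under a smooth, identifiable parametrisation with nonsingular information, the weighted spectral likelihood estimator thus converges at rate $\sqrt n$.

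Section E.3 gives a second contrast which needs only $\beta=0$. With it, condition (1) can be dropped while still using only the interior intensity.

# 5 Discussion

The boundary condition of ZSB decides whether the Poisson approximation converges. Theorem 1 gives its speed, and shows that models satisfying the condition can need very different thresholds.

All results concern exactly max-stable data with known margins. For data that are only in a domain of attraction, $\kappa$ alone cannot determine a rate. The constants in Theorem 1 are not optimised, and for $\Lambda\ge2$ Theorem 2 leaves a subpolynomial factor undetermined. The weights $\omega_i$ can be negative. Theorem 4 is a fixed-dimension result, and we make no claim about its efficiency or its behaviour for large $D$.

# Supplemental Material

## A Proof of Theorem 1

### A.1 A second-order expansion

The expansion below is the analogue for maxima of small-time expansions for Lévy processes (Figueroa-López and Houdré, 2009).

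**Lemma 1.** *For $u\ge1$ we have $N_u-\kappa=\sigma_u+\rho_u$ on $A$, where*
$$|\rho_u|(A)\le(2+6e^{2\theta})\,q(u),\qquad|\sigma_u|(A)\le8\theta\int_1^\infty F(t/u)t^{-2}\,\mathrm dt .$$
*Also $|N_u-\kappa|(\{m>t\})\to0$ as $u\to\infty$, for each $t>0$.*

*Proof.* The process $Z/u$ is the maximum of Poisson points with intensity $\kappa/u$. Let $Z^t$ be the maximum of those with norm above $t$, and zero if there are none. The events $\{m(Z/u)>t\}$ and $\{m(Z^t)>t\}$ coincide, and on them $Z/u=Z^t$.

Put $\tau_t=\kappa|_{\{\|f\|>t\}}-(\theta/t)\delta_0$, which has total variation $2\theta/t$. The law of $Z^t$ is the exponential of $\tau_t/u$ for convolution with respect to $\vee$. Therefore
$$N_u=\sum_{j\ge1}u^{1-j}\,\tau_t^{\vee j}/j!\quad\text{on }\{m>t\}. \tag{S.1}$$
The first two terms are $\kappa$ and $\kappa_2/u$. The last claim of the lemma follows at once.

Let $E_t=\{\|f\|>1,\ t<m\le2t\}$. If $f_1\vee\dots\vee f_j\in E_t$, then some $f_i$ has $\|f_i\|>1$ and $m(f_i)\le2t$. So the $j$th term of (S.1) has variation on $E_t$ at most
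$$F(2t)\,\{2\theta/(ut)\}^{j-1}/(j-1)!.$$
Take $t=2^i/u$ and sum over $i\ge0$. The terms with $j\ge3$ contribute at most
$$e^{2\theta}\sum_i4^{-i}F(2^{i+1}/u)\le6e^{2\theta}q(u),$$
because $F$ is nondecreasing. The term $j=2$ contributes at most $2\theta\sum_i2^{-i}F(2^{i+1}/u)$, which gives the bound on $\sigma_u$.

Finally, if $Z/u$ lies in $\{\|f\|>1,\ m\le1/u\}$, then so does one of its Poisson points. Hence $N_u$ and $\kappa$ each give this set mass at most $F(1/u)\le q(u)$. $\square$

### A.2 Lower bounds

**Lemma 2.** *For $u,t\ge1$,*
$$q(u)\le144LM^3h^2(u),\qquad d(u)\ge\frac{F(t/u)}{3LM^2t}.$$

*Proof.* Put $m_l(f)=\min_{\mathcal S_l}f$ and $B_{l,t}=\{\|f\|>M,\ m_l\le t\}\subset A$. If $Z/u\in B_{l,t}$, then some Poisson point lies in $B_{l,t}$ and none lies in $\{m_l>t\}$. These two sets are disjoint, and $\kappa(m_l>t)\ge1/(2t)$. By independence,
$$\kappa(B_{l,t})-N_u(B_{l,t})\ge\{1-e^{-1/(2ut)}\}\,\kappa(B_{l,t}),\qquad t>0. \tag{S.2}$$
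For $t\ge1$, some $l$ has $\kappa(B_{l,Mt/u})\ge F(t/u)/(LM)$. Since $1-e^{-x}\ge2x/3$ for $0\le x\le1/2$, the bound on $d$ follows.

For $h$ we use the argument behind Doob's $L^2$ inequality. Let $g$ be the density of the absolutely continuous part of $N_u$ with respect to $\kappa$, and put $\zeta=(1-\sqrt g)_+$. Then $1-g\le2\zeta$ and $\int_A\zeta^2\mathrm d\kappa\le h^2(u)$.

Let $X_l=1-e^{-1/(2um_l)}$ on $\{\|f\|>M\}$, and $X_l=0$ elsewhere. For $0<y<1$, the set $\{X_l\ge y\}$ is a set $B_{l,t}$, and (S.2) gives
$$y\,\kappa(X_l\ge y)\le2\int_{X_l\ge y}\zeta\,\mathrm d\kappa .$$
Integrating in $y$ gives $\frac12\int X_l^2\,\mathrm d\kappa\le2\int X_l\zeta\,\mathrm d\kappa$. By Cauchy-Schwarz, $\int X_l^2\,\mathrm d\kappa\le16h^2(u)$.

On $\{\|f\|>M\}$ we have $\max_lX_l\ge\frac13\min\{1,(um)^{-1}\}$. By homogeneity,
$$M^{-3}q(u)\le\int_{\|f\|>M}\min\{1,(um)^{-2}\}\,\mathrm d\kappa\le144Lh^2(u).\qquad\square$$

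### A.3 Conclusion of the proof

*Part (ii).* The following inequalities follow from the corresponding scalar ones:
$$J(\sigma)\le|\sigma|(A),\qquad J(\sigma+\sigma')\le4J(\sigma)+4J(\sigma'),\qquad h^2\le J(N_u-\kappa)\le6h^2 .$$
With $C=2+6e^{2\theta}$, Lemma 1 then gives
$$\big|\,d-|\sigma_u|(A)\big|\le Cq,\qquad h^2\le4J(\sigma_u)+4Cq,\qquad J(\sigma_u)\le24h^2+4Cq .$$
Lemma 2 gives $q\lesssim h^2\le d$. Together these prove (ii).

*Part (i).* The probability that two Poisson points of $Z/u$ have norm above 1 is $O(u^{-2})$. By Mecke's formula,
$$N_u(A)=\int_{\|f\|>1}\Pr\{r(f\vee Z/u)>1,\ \|Z\|\le u\}\,\kappa(\mathrm df)+O(1/u).$$
This tends to $\kappa(A)$, since $r$ is continuous and $\kappa(r=1)=0$.

Now $d$ and $h^2$ equal $N_u(A)+\kappa(A)$ minus twice the mass of $A$ under $N_u\wedge\kappa$ and $\sqrt{\mathrm dN_u\,\mathrm d\kappa}$, respectively. We split these two masses into three parts.

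- On $A\cap\{m>t\}$, both tend to $\kappa(A\cap\{m>t\})$ by Lemma 1.
- On $A\cap\{0<m\le t\}$, both are at most $\{\theta\,\kappa(A\cap\{0<m\le t\})\}^{1/2}$.
- On $\partial\Omega$, both vanish. Indeed $\Pr\{m_l(Z)\le t\}\le e^{-1/(2t)}$, so $m(Z)>0$ almost surely.

Letting $t\downarrow0$ proves (i). $\square$

## B Proofs of Proposition 1 and Corollary 1

*Proposition 1.* The number of exceedances is binomial with success probability $p\le\theta/u$. Its total variation distance from the Poisson law of the same mean is at most $p$ (Barbour and Hall, 1984). So the exceedance process is within $\theta/u$ of the Poisson process with intensity $(n/u)N_u$ on $A$.

Summing over the number of points, the Hellinger affinity of the two Poisson processes is $\rho=\exp\{-nh^2(u)/(2u)\}$. Their total variation distance lies between $1-\rho$ and $\sqrt{1-\rho^2}$. $\square$

*Corollary 1.* (i) The bounds on $d$ follow from Lemmas 1 and 2. Since $F(2)\ge\theta-1/2\ge1/2$, the supremum $w$ on the left is at least $1/(4u)$, and $q(u)\ge1/(8u^2)$. The integral on the right is at most $w\log u+\theta/u$.

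(ii) By Karamata's theorem that integral is $O\{F(1/u)\}$, while $h^2\gtrsim q\ge F(1/u)$.

(iii) Lemma 1 gives $|\kappa_2|(A)<\infty$. By dominated convergence,
$$uq(u)=2\int_{1/u}^\infty F(t)t^{-2}(ut)^{-1}\,\mathrm dt\to0 .$$
The expansion follows from Lemma 1, and the limit is positive by (i).

(iv) The masses $\kappa(A)$ and $N_u(A)$ lie between positive constants. Put $c=\kappa(A)/N_u(A)$, and let $\Delta$ be either the variation distance or the unsquared Hellinger distance on $A$. We must show that $\Delta(cN_u,\kappa)\asymp\Delta(N_u,\kappa)$. As $\Delta(cN_u,N_u)\asymp|c-1|$, it suffices to bound $|c-1|$ by a multiple of each of these two distances.

Both choices of $\Delta$ control differences of masses of sets. The set $A$ gives $|c-1|\lesssim\Delta(N_u,\kappa)$.

Now put $\delta=\Delta(cN_u,\kappa)$, $x=\theta/(uM)$ and $b(x)=(1-e^{-x})/x$. The sets $\{\|f\|>M\}$ and $\{\|f\|>2M\}$ give
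$$|cb(x)-1|+|cb(x/2)-1|\lesssim\delta .$$
Since $b(x/2)-b(x)\asymp1-b(x)\asymp1/u$, we obtain first $1/u\lesssim\delta$ and then $|c-1|\lesssim\delta$. $\square$

## C Skewed Brown-Resnick processes

### C.1 Proof of Theorem 2

For every $\beta>0$ we have $F(t)\le t^\beta\,\mathbb E\{\|W\|^{1+\beta}m(W)^{-\beta}\}=O(t^\beta)$. Hence Corollary 1(iii) applies, and $q(u)\asymp u^{-2}$.

We work in the coordinates $y=\log x$, with maximum norm $|y|$. The density of $\kappa$ is
$$\lambda(y)=\int_{\mathbb R}e^vf_Y(y+a+v\mathbf 1)\,\mathrm dv .$$
For nonempty $B$, let $\lambda_B(y)$ be the integral of $\lambda$ over $\{z:z_B=y_B,\ z\le y\}$, with $\lambda_{\mathcal S}=\lambda$. Let $Q_B(y)$ be the minimum of $Q$ on the same set. The density of $\mu_2$ is $\mu_2(y)=\sum_{\{B,\bar B\}}\lambda_B(y)\lambda_{\bar B}(y)$.

**Lemma 3.** *Uniformly in $y$, $\log\lambda_B(y)=-Q_B(y)+O(1+|y|)$.*

*Proof.* Put $b=1+|y|$ and $G(z,v)=I(z+v\mathbf 1)$. Then $\sqrt G$ is Lipschitz, and the minimum of $G$ over the domain of integration is $Q_B(y)\le I(y)\lesssim b^2$. Since $z$ and $y$ share a coordinate, $|z|+|v|\lesssim b+\sqrt G$. As $\log\Phi(x)=-x_-^2/2+O(1+|x|)$, the integrand in $(z_{\bar B},v)$ equals $\exp\{-G+O(b+\sqrt G)\}$.

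For the lower bound, integrate over a unit cube of the domain with a corner at the minimiser. For the upper bound, the inequality $C\sqrt G\le G/(2b)+C^2b/2$ bounds the integrand by
$$\exp\{-(1-1/b)Q_B(y)+O(b)\}\,e^{-G/(2b)} .$$
The integral of the last factor is at most polynomial in $b$, and $Q_B(y)/b=O(b)$. $\square$

Let $Q^*(y)=\inf\{Q(z)+Q(z'):z\vee z'=y\}$. The pair $(y,(\min y)\mathbf 1)$ shows that $Q^*\le Q$. It also shows that pairs with $z=y$ or $z'=y$ cannot improve on two-block partitions, so that $Q^*=\min_{\{B,\bar B\}}(Q_B+Q_{\bar B})$. By Lemma 3,
$$\log\lambda=-Q+O(1+|y|),\qquad\log\mu_2=-Q^*+O(1+|y|). \tag{S.3}$$

Write $\operatorname{osc}y=\max y-\min y$. Then $Q\asymp\operatorname{osc}^2$ and $\operatorname{osc}(z\vee z')\le\max(\operatorname{osc}z,\operatorname{osc}z')$, so $Q^*\asymp\operatorname{osc}^2$ as well. Both $Q$ and $Q^*$ are homogeneous of order 2 and invariant under adding constants. The function $\sqrt Q$ is Lipschitz, and so is $\sqrt{Q^*}$, because $(z+e)\vee(z'+e)=(z\vee z')+e$. Hence $\Lambda=\max Q/Q^*$ is attained and lies in $[1,\infty)$.

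The part $V\kappa/u$ of $\sigma_u$ has $J$-value at most $\theta^2q(u)$. By (2) and Theorem 1,
$$h^2(u)\asymp u^{-2}+\int_{A\cap\{m>1/u\}}\min\Big\{\frac{\mu_2^2}{u^2\lambda},\frac{\mu_2}u\Big\}\,\mathrm dy . \tag{S.4}$$

*Upper bound.* Let $\tau\in[1,2]$ with $\tau<\Lambda/(\Lambda-1)$. The integral in (S.4) is at most
$$u^{-\tau}\int_{\max y>0}\mu_2^\tau\lambda^{1-\tau}\,\mathrm dy .$$
Adding $c\mathbf 1$ to $y$ multiplies this integrand by $e^{-(1+\tau)c}$, so it suffices to integrate over $\{\max y=0\}$. There $|y|=\operatorname{osc}y$, and by (S.3) the integrand is at most
$$\exp\{-(\tau/\Lambda-\tau+1)Q(y)+O(1+|y|)\}.$$
The coefficient of $Q$ is negative, so the integral is finite and $h^2(u)=O(u^{-\tau})$. If $\Lambda<2$, we may take $\tau=2$.

*Lower bound.* Suppose $\Lambda>1$. Choose $y^*$ with $\max y^*=0$, $Q(y^*)=1$ and $Q^*(y^*)=1/\Lambda$. Put $s^2=\Lambda\log u/(\Lambda-1)$. For large $u$, the cube
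$$sy^*+(1+\log M)\mathbf 1+[0,1]^D$$
lies in the domain of (S.4). On it, (S.3) shows that both $\lambda$ and $\mu_2/u$ equal $\exp\{-s^2+O(s)\}$. Hence
$$h^2(u)\ge u^{-\Lambda/(\Lambda-1)}\exp\{-O(\sqrt{\log u})\}.$$
Together with $h^2\gtrsim u^{-2}$, this completes the proof. $\square$

### C.2 Proof of Proposition 2

The two Gaussian increments have equal variances and correlation $c=2^{\vartheta-1}-1\in(0,1)$. Let $\xi_1,\xi_2$ be the increments of $y$. Up to a constant factor,
$$Q(y)=\frac{\xi_1^2+\xi_2^2-2c\xi_1\xi_2}{1-c^2},\qquad\text{so that}\qquad\xi_i^2\le Q(y)\le\frac{\xi_1^2+\xi_2^2}{1-c}.$$
Each increment of $z\vee z'$ lies between the corresponding increments of $z$ and $z'$. It is therefore one of them multiplied by a factor in $[0,1]$.

If the two increments come from different vectors, then $Q(z\vee z')\le\{Q(z)+Q(z')\}/(1-c)$. If both come from $z$, say, then convexity in the two factors gives $Q(z\vee z')\le Q(z)/(1-c^2)$. Thus $\Lambda\le1/(1-c)$, and $z=(1,0,-c)$, $z'=(-c,0,1)$ give equality.

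On a subset of the sites, $Q$ is the minimum of the full form over all extensions. Extending $z$ and $z'$ optimally shows that $\Lambda$ cannot decrease when sites are added. $\square$

## D Truncated extremal-$t$ processes: proof of Theorem 3

Put $\beta=1/\nu$. By Proposition 2 of ZSB, with $z_j=(a_jx_j)^\beta$,
$$\kappa(x)\propto(z^\top\Sigma^{-1}z)^{-(\nu+D)/2}\prod_jx_j^{\beta-1}\asymp\|x\|^{-1-D\beta}\prod_jx_j^{\beta-1}.$$
It follows that $F(t)\asymp t^\beta$ for $t\le1$, so $q(u)$ has the order claimed for $h^2(u)$.

Consider a partition $\{B,\bar B\}$ in which $B$ contains the largest coordinate of $x$. Integrating over the coordinates in $\bar B$ gives $|V_B(x)|\asymp\kappa(x)\prod_{j\in\bar B}x_j$. Bounding $|V_{\bar B}|$ by the marginal intensity of $x_{\bar B}$ gives
$$|V_{\bar B}(x)|\lesssim\|x_{\bar B}\|^{-1-|\bar B|\beta}\prod_{j\in\bar B}x_j^{\beta-1}.$$
Multiplying the two bounds,
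$$V_B(x)V_{\bar B}(x)\lesssim\kappa(x)/\|x_{\bar B}\|. \tag{S.5}$$
So $|\kappa_2|\lesssim\kappa/m$ and $J(\sigma_u)\lesssim q(u)$. Theorem 1 gives $h^2\asymp q$. For $\beta\ne1$, the order of $d$ follows from Corollary 1(ii) and (iii).

Now let $\beta=1$. On $\{x\ge0:\|x\|=1\}$ the intensity is bounded and Lipschitz. Let $x_j=m$ be the smallest coordinate and $m'$ the second smallest. By (S.5), every partition with $\bar B\ne\{j\}$ contributes $O(1/m')$. For the remaining partition,
$$|V_{\mathcal S\setminus\{j\}}|=m\kappa(x)+O(m^2),\qquad|V_{\{j\}}|=m^{-2}+O(m'^{-2}).$$
The second estimate holds because $m^{-2}$ is the full marginal intensity, and the omitted part is at most a multiple of $\int_{\|y\|>m'}\|y\|^{-1-D}\mathrm dy$ over $\mathbb R_+^{D-1}$.

Also $V=1/m+O(1/m')$. The terms $\kappa(x)/m$ therefore cancel in (2), and the density of $\kappa_2$ is $O(1/m')$. This is integrable on $\{\|x\|=1\}$, so $|\kappa_2|(A)<\infty$ by homogeneity. Since $q(u)\asymp1/u$, Theorem 1 gives $d(u)\asymp1/u$. $\square$

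## E Unbiased estimation

### E.1 Proof of Theorem 4

*Moments.* Let $X=\|Z\|/\{1\vee m(Z)\}$. If $X>t$, then the Poisson point of largest norm has $\|f\|>t$ and $m(f)<\|f\|/t$. Hence
$$\Pr(X>t)\le t^{-1}\mathbb E\{\|W\|;\ m(W)<\|W\|/t\}\le2F(2/t)/t=O(t^{-1-\beta}).$$
Put $\xi(x)=\|x\|\varrho(x)^\alpha/\{1\vee m(x)\}$. Then $\xi(Z)\le X^{1+\alpha}\{1\vee1/m(Z)\}^{\alpha_+}$, and $1/m(Z)$ has exponential tails. So
$$\mathbb E\,\xi(Z)^p<\infty\quad\text{for }p<(1+\beta)/(1+\alpha). \tag{S.6}$$

*Part (i).* We use the distribution of the extremal functions (Dombry and Éyi-Minko, 2013):
$$\Pr(Z\in\mathrm dx)=e^{-V(x)}\sum_{j=1}^D\mu_j(\mathrm dx).$$
Here $\mu_j$ is the image under $\vee$ of $\kappa^{\otimes j}/j!$, restricted to tuples whose maximum lies in $\Omega^\circ$ and in which each member is the only one to attain the maximum at some site. In particular $\mu_1=\kappa|_{\Omega^\circ}$, and $\mu_j$ is homogeneous of order $-j$.

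Write $x=w/T$ with $T=V(x)$. Then $\mu_j=H_j(\mathrm dw)\,T^{j-1}\mathrm dT$ for finite measures $H_j$. This gamma-mixture structure appears for $D=2$ in Ghoudi et al. (1998).

Let $\Upsilon(T)=e^{-T}(1-e^{-T})^D$ and $g(T)=\sum_j\pi_je^{-jT}$. Then $g(T)e^{-T}=\Upsilon^{(D-1)}(T)/c_D$. Since $\Upsilon$ vanishes to order $D$ at zero, we have $\sum_j\pi_j=g(0)=0$, and integration by parts gives
$$\int_0^\infty T^{j-2}g(T)e^{-T}\,\mathrm dT=1_{\{j=1\}},\qquad1\le j\le D .$$

Given $Z_i$, the count $n_i$ is binomial with parameters $n-1$ and $e^{-V(Z_i)}$. Hence $\mathbb E(\omega_i\mid Z_i)=r(Z_i)g\{V(Z_i)\}$. As $|g(T)|\lesssim\min(1,T)$, the bound (S.6) with $p=1$ justifies Fubini's theorem, and
$$\mathbb E\{\omega_i\varphi(Z_i)\}=\sum_j\int r\varphi\,\mathrm dH_j\int_0^\infty T^{j-2}g(T)e^{-T}\,\mathrm dT=\int r\varphi\,\mathrm dH_1=\int_{A\cap\Omega^\circ}\varphi\,\mathrm d\kappa .$$
The absolute integrability of $\omega_i\varphi(Z_i)$ follows from (S.7) below.

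*Part (ii).* The average $n^{-1}\sum_i\omega_i\varphi(Z_i)$ is the U-statistic with kernel
$$K(x_0,\dots,x_D)=r(x_0)\varphi(x_0)\sum_j\pi_j1\{x_1,\dots,x_j\le x_0\}.$$
Since $\sum_j\pi_j=0$, we have $|K|\lesssim\|x_0\|\varrho(x_0)^\alpha1\{x_l\not\le x_0\text{ for some }l\}$. Evaluate $K$ at independent copies $Z_0,\dots,Z_D$, and write $\xi_0=\xi(Z_0)$ and $m_0=1\vee m(Z_0)$. Then
$$\mathbb E(|K|\mid Z_0)\lesssim\xi_0,\qquad\mathbb E(K^2\mid Z_0)\lesssim\xi_0^2m_0 . \tag{S.7}$$

By (S.6), $\xi_0\in L^p$ for some $p>2$. Also $\mathbb E(m_0^a;\ m_0\le T)\lesssim T^{a-1}$ for $a>1$ and $T\ge1$, because $\Pr(m_0>t)\le1/t$. For $l\ge1$, Hölder's inequality gives
$$\mathbb E(|K|\mid Z_l=x)\lesssim1+\mathbb E\{\xi_0m_0;\ m(Z_0)<\|x\|\}\lesssim(1\vee\|x\|)^{1/p}.$$
Since $2/p<1$, all first-order projections of $|K|$ are square integrable.

Let $T_n=n\log n$ and $K_n=K1\{\|x_0\|\le T_n\}$. The U-statistics of $K$ and $K_n$ coincide with probability at least $1-n\theta/T_n\to1$. By (S.7) and Hölder's inequality,
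$$\mathbb E|K-K_n|\lesssim T_n^{-(1-1/p)}=o(n^{-1/2}),\qquad\mathbb EK_n^2\lesssim T_n^{2/p}=o(n).$$
In the Hoeffding decomposition for $K_n$, the terms of order two and higher have variance $O(\mathbb EK_n^2/n^2)=o(1/n)$. The first-order projections converge in $L^2$ to those of $K$, by dominated convergence. The central limit theorem for independent summands now proves (ii). $\square$

### E.2 Proof of Corollary 2

The kernels built from $\varphi_\psi$ and its first two derivatives are continuous in $\psi$. By (S.6) and (S.7) they have a common integrable envelope. Apply the strong law for U-statistics to these kernels and to their oscillations over small balls. By compactness, the criterion and its derivatives, divided by $n$, converge almost surely and uniformly to their expectations. These are given by Theorem 4(i), and consistency follows.

At $\psi_0$ the expected gradient vanishes. By Theorem 4(ii) and the Cramér-Wold device, the gradient divided by $\sqrt n$ has a centred normal limit. A Taylor expansion of the gradient at $\psi_0$ finishes the proof. $\square$

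### E.3 Models with boundary mass

We adapt score matching (Hyvärinen, 2005; de Fondeville and Davison, 2018). Let $r$ be the mean, $y=\{\log(x_j/x_D)\}_{j<D}$, and
$$w(x)=\Big\{\sum_jr(x)/x_j\Big\}^{-1}\le D/\varrho(x).$$
Under $w(x)\kappa(x;\psi)\,\mathrm dx$ on $A\cap\Omega^\circ$, the density of $y$ is
$$p_\psi(y)=\kappa(x;\psi)\prod_jx_j\Big/\sum_jx_j^{-1},\qquad x=(e^y,1).$$
Take $\varphi_\psi=-w\{\Delta\log p_\psi+\tfrac12|\nabla\log p_\psi|^2\}$, with derivatives in $y$.

Suppose that $\log p_\psi$ is smooth and that its derivatives, of order at most two in each of $y$ and $\psi$, grow at most polynomially in $y$. This holds for smooth parametrisations of the extremal-$t$ and truncated extremal-$t$ models, with any $\nu$. Since $|y|\le\log\varrho$, the envelope condition of Corollary 2 holds with $\alpha=-3/4$ and $\beta=0$.

Let $\psi_0$ be the true parameter. The density $p_{\psi_0}$ has an exponential moment, because $w\varrho$ is bounded. Integration by parts therefore gives
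$$\int_{A\cap\Omega^\circ}\varphi_\psi\,\mathrm d\kappa=\text{const}-\tfrac12\int|\nabla\log p_\psi-\nabla\log p_{\psi_0}|^2\,p_{\psi_0}\,\mathrm dy .$$
So $\psi_0$ is the unique maximiser whenever the interior intensity, up to a constant factor, identifies $\psi$. If $\psi_0$ is interior and the Hessian there is nonsingular, Corollary 2 gives a $\sqrt n$-consistent estimator, whether or not (1) holds.
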